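\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\begin{frontmatter}
\title{Strong Gaussian approximation for stochastic approximation by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic approximation with steps of order $n^{-\alpha}$, $0<\alpha<1$, a smooth nonlinear drift and multiplicative noise. We couple the whole trajectory with a linear Gaussian recursion so that the centred partial sums differ by a power of $\ln n$. For bounded noise and almost sure contraction the error is $(\ln n)^{5/2}$. At a fixed time the error is of order one, which is optimal. Both results follow from a Gaussian approximation for martingales that requires no rate of decay of the dependence. As applications, we obtain a Bernstein inequality with the exact asymptotic variance, a Berry--Esseen bound of order $\ln n/\sqrt n$, and Cram\'er moderate deviations in the range $o(n^{1/6})$.
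\end{abstract}

\begin{keyword}
Strong approximation; deviation inequalities; martingales; iterated random functions; stochastic approximation by averaging
\MSC primary 60F17; 62L20; secondary 60G42; 60F10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Stochastic approximation locates a zero $x^*$ of a function from noisy evaluations. Polyak and Juditsky \cite{PJ92} showed that, with steps $\gamma_n$ of order $n^{-\alpha}$, $1/2<\alpha<1$, the average of the iterates $X_1,\dots,X_n$ is asymptotically normal with the optimal covariance. Fan, Alquier and Doukhan \cite{FAD22} treated the iterates as a Markov chain whose contraction coefficients tend to $1$, and proved deviation inequalities by extending the martingale method of \cite{DF15}. Their bounds have the right order but not the true variance. For linear recursions, bounds involving the true variance are given in \cite{M20,DMNS25}.

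Behind these results lies the question of how close the trajectory is to a Gaussian process. For sums of i.i.d.\ vectors with an exponential moment, the answer is the error $O(\ln n)$ of Koml\'os, Major and Tusn\'ady \cite{KMT} and Zaitsev \cite{Z98}. For stochastic approximation, rates at a fixed time are studied in \cite{SZ22,S24,CYZ26,KS26,ZX26}, and the linear case was recently sharpened in \cite{BMNS26}. For the whole trajectory, see \cite{BLW26,LLZ26}, and \cite{LLRW26} for constant steps.

To our knowledge, all known errors for the trajectory with vanishing steps are powers of $n$ as soon as the drift is nonlinear or the noise is multiplicative. There are two obstacles. First, the chain remembers its past for about $n^\alpha$ steps, so the results under a uniform decay of dependence \cite{BLW14,CDM24} do not apply. Second, linearisation leaves a remainder whose fluctuations are in general of order $n^{(1-\alpha)/2}$. This remainder has to be absorbed into the Gaussian process.

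In this paper we show that this can be done for every $\alpha\in(0,1)$. We construct a linear recursion $(Y_k)$ driven by independent Gaussian vectors such that, for bounded noise and almost sure contraction,
\[
\PP\Big(\max_{k\le n}\Big|\sum_{i=1}^k(X_i-\E X_i-Y_i)\Big|\ge c(\ln n)^{3/2}(x+\ln n)\Big)\le e^{-x},\qquad x\ge0 .
\]
For $\alpha>1/2$ and a smooth drift, $(Y_k)$ is simply the recursion linearised at $x^*$. Unbounded noise and contraction in mean are also covered, with a larger power of $\ln n$.

Section \ref{sec2} reduces the chain to a martingale. Section \ref{sec3} establishes the Gaussian approximation of such martingales. The main results, Theorems \ref{thpath} and \ref{thfix}, are proved in Section \ref{sec4}. In Section \ref{sec5} we apply them to deviations of the average and to functions of the whole trajectory.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $\|V\|_p=(\E|V|^p)^{1/p}$. For $w=(w_1,\dots,w_n)\in(\R^d)^n$, put $|w|_1=\sum_k|w_k|$ and $|w|_2^2=\sum_k|w_k|^2$.

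Let $(\eps_i)_{i\ge1}$ be independent random variables with values in a Polish space, and let $(\eps_i')$ be an independent copy of this sequence. If $V$ is a function of $(\eps_j)$, then $V^{(i)}$ denotes the same function with $\eps_i$ replaced by $\eps_i'$. We write $\E_k$ for the conditional expectation given $\eps_1,\dots,\eps_k$. The probability space is enlarged whenever necessary.

For real martingale differences $(N_k)$ and $p\ge2$, Theorem 2.1 of Rio \cite{R09} gives
\begin{equation}\label{rio}
\Big\|\sum_kN_k\Big\|_p^2\le p\sum_k\|N_k\|_p^2 .
\end{equation}
Since $\E_iV-\E_{i-1}V=\E_i[V-V^{(i)}]$, it follows that
\begin{equation}\label{es}
\|V-\E V\|_p^2\le p\sum_i\|V-V^{(i)}\|_p^2 .
\end{equation}
For vectors, both inequalities are applied to each coordinate.

Our assumptions involve a single constant $K\ge1$. We write $u\lesssim v$ if $u\le CK^\kappa v$, where $C$ and $\kappa$ depend only on $d$ and on the parameters $\alpha,\gamma$ below. In particular they do not depend on time indices or on the order of the moments.

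\subsection{A class of recursions}
Assume that the $\eps_i$ are copies of one variable $\eps$. Let $X_0=x_0\in\R^d$ and
\begin{equation}\label{sa}
X_k=F_k(X_{k-1},\eps_k),\qquad F_k(x,y)=x-\gamma_kH(x,y),\qquad \gamma_k=\frac{\gamma}{(k+k_0)^{\alpha}},
\end{equation}
where $\alpha\in(0,1)$, $\gamma\in(0,1]$, $k_0\ge0$, and $H$ is measurable and continuously differentiable in $x$. Let $x^*$ be a zero of $h(x)=\E H(x,\eps)$, and put
\[
A=\nabla h(x^*),\qquad \Gamma=\Cov\,H(x^*,\eps).
\]
For $q\ge16$, we say that condition $\mathcal H(q,K)$ holds if, for all $x,x',v\in\R^d$ and $k\ge1$,
\begin{gather}
\|v-\gamma_k\nabla H(x,\eps)v\|_q\le(1-\gamma_k/K)|v|,\label{contract}\\
\|H(x^*,\eps)\|_q\le K,\qquad \|\nabla H(x,\eps)\|_q\le K,\label{mom}\\
\|\nabla H(x,\eps)-\nabla H(x',\eps)\|_q\le K|x-x'|,\label{lip}\\
\Gamma\succeq K^{-1}I_d,\qquad |x_0-x^*|\le K,\qquad k_0\le K .\label{nondeg}
\end{gather}
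Condition \eqref{contract} is an $L^q$ form of the contraction condition of \cite{FAD22}. To make the Gaussian process explicit, we shall sometimes also assume that
\begin{equation}\label{smooth}
\nabla^2h\ \text{exists and is $K$-Lipschitz}.
\end{equation}

\subsection{Examples}
In the examples we assume that $\Gamma$ is invertible and that $\nabla H(\cdot,y)$ is Lipschitz, uniformly in $y$.

\textbf{Example 1.} Consider stochastic gradient descent, $H=\nabla_x\ell$, with $\mu I_d\preceq\nabla_x^2\ell\preceq LI_d$, $\mu>0$ and $\gamma\le1/L$. If $H(x^*,\eps)$ is bounded, then $\mathcal H(q,K)$ holds for all $q$ with the same $K$. The noise may be discrete, as it is for a finite data set.

\textbf{Example 2.} Assume only that $0\preceq\nabla_x^2\ell\preceq LI_d$, $\nabla h\succeq\mu I_d$ and $\gamma\le 1/L$. This covers least squares with a bounded design. For a unit vector $v$,
\[
\E|v-\gamma_k\nabla H(x,\eps)v|^q\le\E|v-\gamma_k\nabla H(x,\eps)v|^2\le1-\mu\gamma_k,
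\]
so \eqref{contract} holds for $K\ge q/\mu$. If $H(x^*,\eps)$ has an exponential or semi-exponential moment, then $\mathcal H(q,K)$ holds with $K$ polynomial in $q$.

\textbf{Example 3.} Let $|\nabla H|\le L$ and $\langle v,\nabla h(x)v\rangle\ge\mu|v|^2$, where $H$ need not be a gradient. After a linear change of coordinates, this covers linear recursions with bounded random matrices when the eigenvalues of $A$ have positive real parts. By Hoeffding's lemma, the left side of \eqref{contract} is at most $\exp\{-\mu\gamma_k+qL^2\gamma_k^2\}|v|$. Hence \eqref{contract} holds when $k_0$ is a large multiple of $q^{1/\alpha}$. With noise as in Example 2, $K$ is again polynomial in $q$.

\section{Martingale decomposition of the chain}\label{sec2}

Put $\gamma_0=1$ and, for $0\le i\le k$,
\[
G_{i,k}=\prod_{j=i+1}^k(I_d-\gamma_jA),\qquad e_{i,k}=\exp\Big\{-\frac{c_0}{K}\sum_{j=i+1}^k\gamma_j\Big\},
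\]
where $c_0\in(0,1]$ is a numerical constant that may decrease from one occurrence to the next. By \eqref{contract} and Jensen's inequality, $|I_d-\gamma_kA|\le1-\gamma_k/K$. Hence $|G_{i,k}|\le e_{i,k}$ and $|A^{-1}|\le K$. We shall use repeatedly that
\begin{equation}\label{sums}
\gamma_ie_{i,k}\lesssim\gamma_ke_{i,k},\quad \sum_{k\ge i}\gamma_ie_{i,k}\lesssim1,\quad \sum_{i\le k}\gamma_ie_{i,k}\lesssim1,\quad e_{i,k}\sum_{j=i}^k\gamma_j\lesssim e_{i,k}.
\end{equation}
For the first bound, note that $\gamma_i\le2\gamma_k$ if $k\le2i$, and that $\sum_{j=i+1}^k\gamma_j\ge k\gamma_k/2\gtrsim k^{1-\alpha}$ otherwise. The next two then follow by comparison with an integral, and the last one from $te^{-t}\le e^{-t/2}$.

The following lemma writes the nonlinear chain as a linear recursion driven by martingale differences, up to a small telescoping term.

\begin{lem}\label{lemdec}
Assume $\mathcal H(q,K)$.
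\begin{enumerate}
\item For $1\le i\le k$ and $p\in[2,q]$,
\[
\|X_k-X_k^{(i)}\|_q\lesssim\gamma_ie_{i,k},\qquad\|X_k-x^*\|_p\lesssim\sqrt{p\gamma_k},\qquad|\E X_k-x^*|\lesssim\gamma_k .
\]
\item There are functions $\xi_k,\eta_k$ of $\eps_1,\dots,\eps_k$, not depending on $q$ or $K$, such that $\E_{k-1}\xi_k=0$, $\eta_0=0$ and
\[
X_k-\E X_k=(I_d-\gamma_kA)(X_{k-1}-\E X_{k-1})+\gamma_k(\xi_k+\eta_{k-1}-\eta_k).
\]
Moreover $\|\eta_k\|_p\lesssim p$ for $p\in[2,q/2]$.
\item For $1\le i\le k$, we have $\|\xi_k-\xi_k^{(i)}\|_{q/2}\lesssim\mathbf 1_{\{i=k\}}+\gamma_ie_{i,k}$.
\item We have $|\Cov\,\xi_k-\Gamma|\lesssim\gamma_k^{1/2}$. Under \eqref{smooth}, $|\Cov\,\xi_k-\Gamma|\lesssim\gamma_k$.
\end{enumerate}
\end{lem}

\begin{rem}
By point 3, one innovation affects about $1/\gamma_i$ later terms, but its total effect is bounded. The analogous fact for the iterates is the key estimate of \cite[Lemma 2.1]{FAD22}. Point 2 uses the classical device of solving a Poisson equation.
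\end{rem}

\noindent\emph{Proof.} We may assume that $x^*=0$. Put $r(x)=Ax-h(x)$. Then $r(0)=0$, $\nabla r(0)=0$, $|\nabla r|\le2K$, and $\nabla r$ is $K$-Lipschitz.

We begin with point 1. Integrating \eqref{contract} along a segment gives
\begin{equation}\label{contr2}
\|F_k(x,\eps)-F_k(x',\eps)\|_q\le(1-\gamma_k/K)|x-x'| .
\end{equation}
Taking $x'=0$, we get $\|X_k\|_q\le(1-\gamma_k/K)\|X_{k-1}\|_q+K\gamma_k$, so that $\|X_k\|_q\le K^2$. Since $\|H(x,\eps)\|_q\le K(1+|x|)$, we have $\|X_i-X_i^{(i)}\|_q\lesssim\gamma_i$, and \eqref{contr2} gives the first bound. Since $H(0,\eps_k)$ is centred and independent of $X_{k-1}$,
\[
\E|X_k|^2\le(1-\gamma_k/K)^2\E|X_{k-1}|^2+2K^2\gamma_k^2\|X_{k-1}\|_2+K^2\gamma_k^2 .
\]
By \eqref{sums}, $\E|X_k|^2\lesssim\gamma_k$. By \eqref{es}, $\|X_k-\E X_k\|_p^2\lesssim p\sum_i\gamma_i^2e_{i,k}\lesssim p\gamma_k$, and the second bound follows. The third one follows from $|r(x)|\le K|x|^2$ and
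\begin{equation}\label{mean}
\E X_k=(I_d-\gamma_kA)\E X_{k-1}+\gamma_k\E r(X_{k-1}).
\end{equation}

We turn to point 2. Fix $k$. Let $(X_j^x)_{j\ge k}$ be the chain started from $x$ at time $k$, and let $J_j^x$ be the derivative of $X_j^x$ in $x$. Thus $J_k^x=I_d$ and $J_j^x=(I_d-\gamma_j\nabla H(X_{j-1}^x,\eps_j))J_{j-1}^x$. By \eqref{contract}, \eqref{contr2} and point 1,
\[
\|J_j^x\|_q\lesssim e_{k,j},\qquad\|X_j^x-X_j^{x'}\|_q\le e_{k,j}|x-x'|,\qquad\|X_j^x\|_2\lesssim|x|+\gamma_k^{1/2}.
\]
For a unit vector $v$, the numbers $t_j=\E|(J_j^x-J_j^{x'})v|$ satisfy, by \eqref{contract} and \eqref{lip},
\[
t_j\le(1-\gamma_j/K)t_{j-1}+K\gamma_j\|X_{j-1}^x-X_{j-1}^{x'}\|_2\|J_{j-1}^{x'}\|_2 .
\]
Hence $\E|J_j^x-J_j^{x'}|\lesssim e_{k,j}|x-x'|$. Define
\[
U_k(x)=\sum_{j\ge k}\big(\E r(X_j^x)-\E r(X_j)\big).
\]
The preceding bounds show that the series converges, that $\nabla U_k(x)=\sum_{j\ge k}\E[\nabla r(X_j^x)J_j^x]$, and that
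\begin{equation}\label{U}
\gamma_k|\nabla U_k(x)|\lesssim\min\{1,|x|+\gamma_k^{1/2}\},\qquad\gamma_k|\nabla U_k(x)-\nabla U_k(x')|\lesssim|x-x'| .
\end{equation}
Put
\[
\eta_k=U_k(X_k),\qquad\xi_k=h(X_{k-1})-H(X_{k-1},\eps_k)+\eta_k-\E_{k-1}\eta_k .
\]
By the Markov property, $\E\eta_k=0$ and $\eta_{k-1}=r(X_{k-1})-\E r(X_{k-1})+\E_{k-1}\eta_k$. Therefore
\[
\xi_k+\eta_{k-1}-\eta_k=AX_{k-1}-H(X_{k-1},\eps_k)-\E r(X_{k-1}),
\]
and the recursion follows from \eqref{sa} and \eqref{mean}. By \eqref{U}, $|U_k(x)-U_k(0)|\lesssim1+|x|^2/\gamma_k$. Point 1 then gives $\|\eta_k\|_p\lesssim p$.

For point 3, note that $\xi_k=\psi_k(X_{k-1},\eps_k)-\E_{k-1}\psi_k(X_{k-1},\eps_k)$, where
\[
\psi_k(x,y)=-H(x,y)-\int_0^1\gamma_k\nabla U_k\big(x-t\gamma_kH(x,y)\big)H(x,y)\,dt .
\]
Write $H=H(x,y)$ and $H'=H(x',y)$. By \eqref{U}, $|\psi_k(x,y)|\lesssim|H|$, which settles the case $i=k$. Also
\[
|\psi_k(x,y)-\psi_k(x',y)|\lesssim(1+|H|)\big(|x-x'|+|H-H'|\big).
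\]
Thus $\|\psi_k(x,\eps)-\psi_k(x',\eps)\|_{q/2}\lesssim(1+|x|)|x-x'|$. For $i<k$, take $x=X_{k-1}$ and $x'=X_{k-1}^{(i)}$, and use point 1 and the Cauchy--Schwarz inequality.

It remains to prove point 4. By \eqref{lip} and \eqref{U},
\[
\big\|\psi_k(x,\eps)+H(0,\eps)+\nabla H(0,\eps)x+\gamma_k\nabla U_k(x)H(0,\eps)\big\|_2\lesssim|x|^2+\gamma_k .
\]
Hence $\|\xi_k+H(0,\eps_k)+\lambda_k\|_2\lesssim\gamma_k$, where
\[
\lambda_k=(\nabla H(0,\eps_k)-A)X_{k-1}+\gamma_k\nabla U_k(X_{k-1})H(0,\eps_k),\qquad\|\lambda_k\|_2\lesssim\gamma_k^{1/2}.
\]
This gives the first claim. Since $\eps_k$ is independent of $X_{k-1}$, it also gives
\begin{align*}
|\Cov\,\xi_k-\Gamma|&\lesssim\gamma_k+|\E X_{k-1}|+\gamma_k|\E\nabla U_k(X_{k-1})|\\
&\lesssim\gamma_k+\gamma_k|\E\nabla U_k(X_k)| ,
\end{align*}
where we used \eqref{U} and $\E|X_k-X_{k-1}|\lesssim\gamma_k$. With $J_j=J_j^{X_k}$, we have $\E\nabla U_k(X_k)=\sum_{j\ge k}\E[\nabla r(X_j)J_j]$ and
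\[
J_j-G_{k,j}=\sum_{l=k+1}^j\gamma_lG_{l,j}\Big(\big[\nabla h(X_{l-1})-\nabla H(X_{l-1},\eps_l)\big]+\nabla r(X_{l-1})\Big)J_{l-1}.
\]
The square brackets produce martingale differences, and $\|\nabla r(X_{l-1})\|_4\lesssim\gamma_k^{1/2}$. So $\|J_j-G_{k,j}\|_2\lesssim\gamma_k^{1/2}e_{k,j}$. Under \eqref{smooth}, $|\E\nabla r(X_j)|\lesssim|\E X_j|+\E|X_j|^2\lesssim\gamma_j$. Consequently
\[
|\E[\nabla r(X_j)J_j]|\le|\E\nabla r(X_j)|\,|G_{k,j}|+\|\nabla r(X_j)\|_2\|J_j-G_{k,j}\|_2\lesssim\gamma_ke_{k,j}.
\]
Summing over $j$ gives $|\E\nabla U_k(X_k)|\lesssim1$, which completes the proof. \hfill\qed

\section{Gaussian approximation of martingales}\label{sec3}

In this section the $\eps_i$ need not be identically distributed, and $\xi_k\in\R^d$, $1\le k\le n$, is any function of $\eps_1,\dots,\eps_k$ with $\E_{k-1}\xi_k=0$. Let $p\ge2$, $C_k=\Cov\,\xi_k$ and $b_{i,k}=\|\xi_k-\xi_k^{(i)}\|_{4p}$. We assume that
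\begin{equation}\label{M}
C_k\succeq K^{-1}I_d,\qquad\max_i\sum_kb_{i,k}\le K,\qquad\max_k\sum_ib_{i,k}\le K .
\end{equation}
No decay of $b_{i,k}$ in $k-i$ is required. Since $\xi_k=\E_k[\xi_k-\xi_k^{(k)}]$, we have $\|\xi_k\|_{4p}\le K$. By the Schur test, the matrix $(b_{i,k})$ has operator norm at most $K$. Put $W=(C_k^{-1/2}\xi_k)_{k\le n}$, and let $Z$ be a standard Gaussian vector in $(\R^d)^n$, independent of $(\eps_i,\eps_i')_i$.

We move $W$ to $Z$ along an interpolation and bound the conditional expectation of the velocity. This way of estimating transport distances goes back to Otto and Villani \cite{OV00}. It was combined with exchangeable pairs by Bonis \cite{B20} and by Fang and Koike \cite{FK23}. Resampling one variable at a time is the method of Chatterjee \cite{C08}, who also used Stein's method for strong embeddings \cite{C12}. Here each dyadic scale, in the sense of \cite{KMT}, is moved at its own speed.

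\subsection{Interpolation bounds}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that if a weakly continuous family of probability laws $(\nu_t)_{0\le t\le\tau}$ on a Euclidean space solves $\partial_t\nu_t+\mathrm{div}(v_t\nu_t)=0$ with $\iint|v_t|^2d\nu_tdt<\infty$, then there is a process with marginals $\nu_t$ whose paths are absolutely continuous solutions of $\dot y=v_t(y)$.

Let $(V_t)$ have absolutely continuous paths, with $\E\int_0^\tau|\dot V_t|^2dt<\infty$. By the chain rule, its marginals solve the equation with $v_t(y)=\E[\dot V_t|V_t=y]$. By Minkowski's inequality, there is thus a variable $\widetilde V$ with the law of $V_\tau$ such that, for all vectors $u$ and all $p$,
\begin{equation}\label{super}
\|\langle u,V_0-\widetilde V\rangle\|_p\le\int_0^\tau\big\|\E[\langle u,\dot V_t\rangle|V_t]\big\|_p\,dt .
\end{equation}
The next lemma controls the integrand.

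\begin{lem}\label{lemkey}
Assume \eqref{M}. Let $P,Q$ be commuting symmetric operators on $(\R^d)^n$, with $Q$ invertible. Put
\[
V=PW+QZ,\qquad R=PQ^{-1},\qquad a=RZ,\qquad s=\max_k\|a_k\|_2 .
\]
Then for any $w\in(\R^d)^n$,
\[
\big\|\E[\langle w,W-a\rangle|V]\big\|_p\lesssim p\,s\,|w|_2+p^{3/2}s^3|w|_1 .
\]
\end{lem}

\noindent\emph{Proof.} Put $D_i=W-W^{(i)}$. Its components $D_{i,k}$ vanish for $k<i$ and satisfy $\|D_{i,k}\|_{4p}\lesssim b_{i,k}$. Let
\[
x_i=\tfrac12\langle D_i,a\rangle,\qquad y_i=\tfrac14|RD_i|_2^2 .
\]
Given the innovations, $V$ has a density $\varphi(v)$ proportional to $\exp\{-|Q^{-1}(v-PW)|_2^2/2\}$. Exchanging $\eps_i$ and $\eps_i'$ turns it into a density $\varphi'$, and $\varphi'(V)/\varphi(V)=e^{-2(x_i+y_i)}$. Let $\Theta$ be an integrable function of the innovations that changes sign under this exchange. For bounded measurable $f$, exchangeability gives
\[
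\E\int\Theta f\varphi=\frac12\,\E\int\Theta f\,\frac{\varphi-\varphi'}{\varphi+\varphi'}\,(\varphi+\varphi')=\E\int\Theta f\,\frac{\varphi-\varphi'}{\varphi+\varphi'}\,\varphi .
\]
In other words,
\begin{equation}\label{tanh}
\E[\Theta|V]=\E[\Theta\tanh(x_i+y_i)|V].
\end{equation}
Apply \eqref{tanh} to $\Theta_i=\langle w_i,D_{i,i}\rangle$ and to $\Theta_iy_i$, and add the two identities. We obtain
\[
\E[\Theta_i|V]=\E[\Theta_i(x_i+\rho_i)|V],\qquad\rho_i=(1+y_i)\tanh(x_i+y_i)-x_i-y_i .
\]
Integrating over $\eps_i'$ shows that $\E[\Theta_i|V]=\E[\langle w_i,W_i\rangle|V]$. By Jensen's inequality,
\begin{equation}\label{split}
\big\|\E[\langle w,W-a\rangle|V]\big\|_p\le\|N\|_p+\sum_i\|\Theta_i\rho_i\|_p,\qquad N=\sum_i\Theta_ix_i-\langle w,a\rangle .
\end{equation}

We first bound the sum. We have $|\rho_i|\le10\max\{|x_i|,\sqrt{y_i}\}^3$. Indeed, use $|\tanh z-z|\le|z|^3$ and $|\tanh z|\le|z|$ when the maximum is at most $1$, and $|\tanh z|\le1$ otherwise. Given the innovations, $x_i$ is a centred Gaussian variable with standard deviation $\sqrt{y_i}$, and $\sqrt{y_i}\le s|D_i|_1$ by Minkowski's inequality. Hence
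\begin{equation}\label{cubic}
\|\Theta_i\rho_i\|_p\lesssim p^{3/2}s^3|w_i|\,\big\||D_i|_1\big\|_{4p}^4\lesssim p^{3/2}s^3|w_i| .
\end{equation}

To bound $N$, we first fix $a$, which is independent of the innovations. Rearranging the double sum gives
\[
\sum_i\Theta_ix_i=\sum_kN_k,\qquad N_k=\frac12\sum_{i\le k}\langle w_i,D_{i,i}\rangle\langle D_{i,k},a_k\rangle .
\]
The variable $N_k$ is measurable with respect to $\mathcal G_k=\sigma(\eps_j,\eps_j':j\le k)$, and
\[
\|N_k\|_p\lesssim|a_k|\,\widetilde w_k,\qquad\widetilde w_k=\sum_i|w_i|b_{i,k}.
\]
For $i<k$, both $W_k$ and $W_k^{(i)}$ are centred given $\mathcal G_{k-1}$. For $i=k$, they are conditionally independent copies. Therefore
\[
\E[N_k|\mathcal G_{k-1}]=\langle w_k,\Omega_ka_k\rangle,\qquad\Omega_k=\E_{k-1}[W_kW_k^T],
\]
and
\[
N=\sum_k\big(N_k-\E[N_k|\mathcal G_{k-1}]\big)+\sum_k\langle w_k,(\Omega_k-I_d)a_k\rangle .
\]
We apply \eqref{rio} to the first sum. The second sum is centred, and $\|\Omega_k-\Omega_k^{(i)}\|_p\lesssim b_{i,k}$. We apply \eqref{es} and the Schur test to it. For fixed $a$, this gives
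\[
\|N\|_p^2\lesssim p\sum_k|a_k|^2\big(\widetilde w_k^2+|w_k|^2\big).
\]
Now integrate over $a$, using Minkowski's inequality in $L^{p/2}$, the bound $\|a_k\|_p^2\lesssim ps^2$, and $\sum_k\widetilde w_k^2\le K^2|w|_2^2$. We get $\|N\|_p\lesssim ps|w|_2$. With \eqref{split} and \eqref{cubic}, the lemma follows. \hfill\qed

\subsection{Koml\'os--Major--Tusn\'ady type bound}

\begin{prop}\label{proppath}
Let $n\ge2$ and assume \eqref{M}. There are independent vectors $g_k\sim\mathcal N(0,C_k)$ such that
\[
\max_{k\le n}\Big\|\sum_{i=1}^k(\xi_i-g_i)\Big\|_p\lesssim p\,(\ln n)^{3/2}.
\]
The construction does not depend on $p$ or $K$.
\end{prop}

\noindent\emph{Proof.} After appending independent vectors of random signs, we may assume that $n=2^m$. For $0\le j\le m$, divide $\{1,\dots,n\}$ into consecutive intervals of length $2^j$. For $i$ in such an interval $I$, put
\[
(\Lambda_ju)_i=C_i^{1/2}\Big(\sum_{l\in I}C_l\Big)^{-1}\sum_{l\in I}C_l^{1/2}u_l .
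\]
Thus $\Lambda_j$ is the orthogonal projection onto the vectors $u$ for which $C_i^{-1/2}u_i$ is constant on each interval. Put $\Lambda_{m+1}=0$ and $\Pi_j=\Lambda_j-\Lambda_{j+1}$. The $\Pi_j$ are mutually orthogonal projections whose sum is the identity, and the entries of $\Pi_j$ are $\lesssim2^{-j}$.

For $0\le t\le\tau=2^{m/2}$, let $\theta_j(t)=\frac\pi2\min\{1,2^{-j/2}t\}$ and
\[
V_t=\sum_{j=0}^m\Pi_j\big(W\cos\theta_j(t)+Z\sin\theta_j(t)\big).
\]
Then $V_0=W$ and $V_\tau=Z$. Let $\widetilde V$ be as in \eqref{super}, and put $g_i=C_i^{1/2}\widetilde V_i$. Fix $k$ and a unit vector $v\in\R^d$, and take $u=(C_i^{1/2}v\,\mathbf 1_{\{i\le k\}})_i$. Then
\[
\langle u,V_0-\widetilde V\rangle=\Big\langle v,\sum_{i\le k}(\xi_i-g_i)\Big\rangle .
\]
For $j<m$, we have $\Lambda_ju=\Lambda_{j+1}u=u$ on every interval of length $2^{j+1}$ that is contained in $[1,k]$ or disjoint from it. So, for every $j\le m$, the vector $\Pi_ju$ has at most $2^{j+1}$ nonzero components, each of them $\lesssim1$. Hence
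\begin{equation}\label{haar}
|\Pi_ju|_1\lesssim2^j,\qquad|\Pi_ju|_2^2\lesssim2^j .
\end{equation}

For $t>0$, the vector $V_t$ has the form required in Lemma \ref{lemkey}, and $\langle u,\dot V_t\rangle=-\langle w,W-a\rangle$ for almost every $t$, with
\[
a=\sum_j\cot\theta_j\,\Pi_jZ,\qquad w=\sum_j\dot\theta_j\sin\theta_j\,\Pi_ju .
\]
We have $\cot\theta_j\le2^{j/2}/t$ and $\dot\theta_j\sin\theta_j\lesssim t2^{-j}\mathbf 1_{\{2^j>t^2\}}$. Using \eqref{haar} and orthogonality, we obtain
\[
s^2\lesssim m/t^2,\qquad|w|_1\lesssim mt,\qquad|w|_2\lesssim1 .
\]
Moreover, $\|\langle w,W\rangle\|_p\lesssim\sqrt p$ by \eqref{rio}, and $\langle w,a\rangle$ is Gaussian with variance at most $\sum_j\dot\theta_j^2|\Pi_ju|_2^2\lesssim m$. These two bounds and Lemma \ref{lemkey} give
\[
\big\|\E[\langle u,\dot V_t\rangle|V_t]\big\|_p\lesssim\min\Big\{\sqrt{pm},\ \frac{p\,m^{1/2}}{t}+\frac{p^{3/2}m^{5/2}}{t^2}\Big\}.
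\]
Use the first expression for $t\le m\sqrt p$ and the second for $m\sqrt p<t\le2^{m/2}$. The integral in \eqref{super} is then $\lesssim pm^{3/2}$. Letting $v$ run over a basis completes the proof. \hfill\qed

\subsection{Bound for a single weighted sum}
For a single sum, the logarithms disappear.

\begin{prop}\label{propfix}
Assume \eqref{M}. Let $B_1,\dots,B_n$ be $d\times d$ matrices with $|B_i|\le K$ and $\sum_iB_iC_iB_i^T\succeq nK^{-1}I_d$. There are independent vectors $g_k\sim\mathcal N(0,C_k)$, whose construction does not depend on $p$ or $K$, such that
\[
\Big\|\sum_{i=1}^nB_i(\xi_i-g_i)\Big\|_p\lesssim p .
\]
\end{prop}

\noindent\emph{Proof.} Let $\Pi$ be the orthogonal projection onto the space of vectors $u=(C_i^{1/2}B_i^Tv)_i$, $v\in\R^d$. Its entries are $\lesssim1/n$. For $0\le t\le\pi/2$, put
\[
V_t=\Pi(W\cos t+Z\sin t)+Z-\Pi Z .
\]
Then $\langle u,V_0\rangle=\langle v,\sum_iB_i\xi_i\rangle$ and $V_{\pi/2}=Z$. Put again $g_i=C_i^{1/2}\widetilde V_i$. We have $\langle u,\dot V_t\rangle=-\langle w,W-a\rangle$, with $w=u\sin t$ and $a=\Pi Z\cot t$. For $|v|=1$,
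\[
s\lesssim\frac1{t\sqrt n},\qquad|w|_1\lesssim tn,\qquad|w|_2\lesssim t\sqrt n .
\]
As in the previous proof, the integrand of \eqref{super} is $\lesssim\min\{\sqrt{pn},\ p+p^{3/2}n^{-1/2}t^{-2}\}$. Splitting the integral at $t=\sqrt{p/n}$ gives the result. \hfill\qed

\section{Gaussian approximation of the chain}\label{sec4}

We return to \eqref{sa}, with $\xi_k$ as in Lemma \ref{lemdec}. Put $C_k=\Cov\,\xi_k$ if $\Cov\,\xi_k\succeq\Gamma/2$. Otherwise call $k$ exceptional, and put $C_k=\Cov\,\xi_k+I_d$. By point 4 of Lemma \ref{lemdec}, every exceptional index satisfies $k\lesssim1$. Hence the bounds of that point also hold for $C_k$. Given independent vectors $g_k\sim\mathcal N(0,C_k)$, define
\begin{equation}\label{Y}
Y_0=0,\qquad Y_k=(I_d-\gamma_kA)Y_{k-1}+\gamma_kg_k,
\end{equation}
and
\[
S_k=\sum_{i=1}^k(X_i-\E X_i),\qquad T_k=\sum_{i=1}^kY_i .
\]
The following lemma transfers errors from the noise to the iterates.

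\begin{lem}\label{lemfilter}
Assume $\mathcal H(q,K)$. Let $\delta_0=z_0=0$ and $\delta_k=(I_d-\gamma_kA)\delta_{k-1}+\gamma_k(z_k-z_{k-1})$, where $\|z_k\|_p\le\vartheta$ for $k\le n$. Then for $k\le n$,
\[
\|\delta_k\|_p\lesssim\gamma_k\vartheta,\qquad\Big\|\sum_{i=1}^k\delta_i\Big\|_p\lesssim\vartheta .
\]
\end{lem}

\noindent\emph{Proof.} Summation by parts gives
\[
\delta_k=\gamma_kz_k+\sum_{i=1}^{k-1}G_{i+1,k}\big((\gamma_i-\gamma_{i+1})I_d-\gamma_i\gamma_{i+1}A\big)z_i .
\]
Since $\gamma_i-\gamma_{i+1}\le\gamma_i/i\lesssim\gamma_i^2$, the first bound follows from \eqref{sums}. For a real sequence $(\beta_i)$, put $\beta_i^*=\beta_i/\gamma_i-\beta_{i-1}/\gamma_{i-1}$ for $i\ge2$, and $\beta_1^*=\beta_2^*$. The recursion gives
\[
A\sum_{i=1}^k\beta_i\delta_{i-1}=\sum_{i=1}^k\beta_i(z_i-z_{i-1})-\frac{\beta_k}{\gamma_k}\delta_k+\sum_{i=1}^k\beta_i^*\delta_{i-1}.
\]
If $\beta$ is nonnegative and nonincreasing with $\beta_1\lesssim1$, the first two terms on the right are $\lesssim\vartheta$ in $L^p$. Apply this with $\beta\equiv1$. Then apply it with the resulting $\beta^*$, which has the same properties by concavity of $t\mapsto t^\alpha$. Since $|\beta_i^{**}|\lesssim i^{2\alpha-2}$, the term that remains is $\lesssim\vartheta\sum_ii^{\alpha-2}\lesssim\vartheta$. As $|A^{-1}|\le K$, the second bound follows. \hfill\qed

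\subsection{The whole trajectory}
Put
\[
\Delta_n=\max_{1\le k\le n}\big(|S_k-T_k|+\gamma_k^{-1}|X_k-x^*-Y_k|\big).
\]
From now on, $c$ and $c'$ denote positive constants that may depend on the recursion, but not on $n$ or $x$.

\begin{thm}\label{thpath}
Let $\alpha\in(0,1)$ and $n\ge2$. The vectors $g_1,\dots,g_n$ can be constructed jointly with the chain so that, for all $p\ge2$ and $K$ for which $\mathcal H(8p,K)$ holds,
\begin{equation}\label{main}
\max_{1\le k\le n}\Big(\|S_k-T_k\|_p+\gamma_k^{-1}\|X_k-x^*-Y_k\|_p\Big)\lesssim p\,(\ln n)^{3/2}.
\end{equation}
If $\alpha>1/2$ and \eqref{smooth} holds, the same is true with i.i.d.\ vectors $g_k\sim\mathcal N(0,\Gamma)$. Inequality \eqref{main} has the following consequences, for any $x>0$.
\begin{description}
\item[\textbf{[i]}] If $\mathcal H(q,K)$ holds for all $q$ with the same $K$, then
\[
\PP\big(\Delta_n\ge c(\ln n)^{3/2}(x+\ln n)\big)\le e^{-x}.
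\]
\item[\textbf{[ii]}] If $\mathcal H(q,K)$ holds for all $q$ with $K$ polynomial in $q$, then
\[
\PP\big(\Delta_n\ge c(x+\ln n)^{c'}\big)\le e^{-x}.
\]
\item[\textbf{[iii]}] If $\mathcal H(8p,K)$ holds for one value of $p$, then, with $c$ depending on $p$,
\[
\PP(\Delta_n\ge x)\le c\,n(\ln n)^{3p/2}x^{-p}.
\]
\end{description}
\end{thm}

\begin{rem}
In case \emph{[i]}, no coupling gives $\Delta_n=o(\ln n)$ in probability. Indeed, over $l$ consecutive steps in $[n/2,n]$ the chain moves by at most $cl\gamma_n$. If $l\gamma_n\to0$, the increment of $Y$ over these steps is conditionally Gaussian with covariance at least of order $l\gamma_n^2I_d$. With probability tending to one, it exceeds $c'\gamma_n\sqrt{l\ln n}$ on one of the roughly $n/(2l)$ disjoint windows. It suffices to take for $l$ a small multiple of $\ln n$. The best power of $\ln n$ therefore lies between $1$ and $5/2$, and we do not determine it.
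\end{rem}

\noindent\emph{Proof of Theorem \ref{thpath}.} For exceptional $k$, let $\bar\xi_k$ be the sum of $\xi_k$ and an independent vector of random signs, which we regard as a part of the $k$th innovation. For other $k$, let $\bar\xi_k=\xi_k$. Then $\Cov\,\bar\xi_k=C_k$ and $\sum_k|\bar\xi_k-\xi_k|\lesssim1$. By point 3 of Lemma \ref{lemdec} and \eqref{sums}, the sequence $(\bar\xi_k)$ satisfies \eqref{M} with a constant $\lesssim1$. Let $(g_k)$ be given by Proposition \ref{proppath}, and put
\[
\delta_k=X_k-\E X_k-Y_k,\qquad z_k=\sum_{i=1}^k(\xi_i-g_i)-\eta_k .
\]
By point 2 of Lemma \ref{lemdec}, Lemma \ref{lemfilter} applies with $\vartheta\lesssim p(\ln n)^{3/2}$. Since $|\E X_k-x^*|\lesssim\gamma_k$, we obtain \eqref{main}.

Under \eqref{smooth}, we have $|C_k^{1/2}-\Gamma^{1/2}|\lesssim|C_k-\Gamma|\lesssim\gamma_k$. Replacing $g_k$ by $\Gamma^{1/2}C_k^{-1/2}g_k$ changes $z_k$ by a centred Gaussian vector with variance $\lesssim\sum_i\gamma_i^2$. This is $\lesssim1$ for $\alpha>1/2$, so \eqref{main} remains true.

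Finally, \eqref{main} gives $\|\Delta_n\|_p\lesssim n^{1/p}p(\ln n)^{3/2}$. Markov's inequality yields [iii], and it yields [i] and [ii] with $p=3(x+\ln n)$. \hfill\qed

\subsection{The average at a fixed time}
Put $\Sigma_n=n^{-1}\Cov\,T_n$.

\begin{thm}\label{thfix}
Let $\alpha\in(0,1)$ and $n\ge1$. The vectors $g_1,\dots,g_n$ can be constructed jointly with the chain so that, for all $p\ge2$ and $K$ for which $\mathcal H(8p,K)$ holds,
\begin{equation}\label{fix}
\|S_n-T_n\|_p\lesssim p .
\end{equation}
Moreover $|\Sigma_n|+|\Sigma_n^{-1}|\lesssim1$ and $\Sigma_n\to A^{-1}\Gamma(A^{-1})^T$. If $\alpha>1/2$ and \eqref{smooth} holds, the same is true with i.i.d.\ vectors $g_k\sim\mathcal N(0,\Gamma)$.
\end{thm}

Thus the $p$-Wasserstein distance between the law of $S_n/\sqrt n$ and $\mathcal N(0,\Sigma_n)$ is $\lesssim p/\sqrt n$, for every step exponent.

\begin{rem}
The order in $n$ is optimal. Take $d=1$, $H(x,y)=x-y$, and $\eps$ bounded and centred with $\E\eps^3>0$. By \eqref{B} below, $\E S_n^3\ge c'n$ for large $n$, whereas $\E T_n^3=0$. Since $|\E S_n^3-\E T_n^3|\le cn\|S_n-T_n\|_2$, the left side of \eqref{fix} stays bounded away from zero under every coupling.
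\end{rem}

\noindent\emph{Proof of Theorem \ref{thfix}.} Put $B_i=\gamma_i\sum_{k=i}^nG_{i,k}$. Then $T_n=\sum_iB_ig_i$ and $|B_i|\lesssim1$. Since $\gamma_{k+1}AG_{i,k}=G_{i,k}-G_{i,k+1}$,
\[
AB_i=I_d-G_{i,n+1}+\sum_{k=i}^n(\gamma_i-\gamma_{k+1})AG_{i,k}.
\]
Using $\gamma_i-\gamma_{k+1}\le i^{-1}\sum_{j=i}^k\gamma_j$ and \eqref{sums}, we get the following quantitative form of an estimate from \cite{PJ92}:
\begin{equation}\label{B}
|AB_i-I_d|\lesssim e_{i,n}+i^{\alpha-1}.
\end{equation}
Together with $C_k\to\Gamma$, this gives the limit of $\Sigma_n$. It also shows that, for some $n_1\lesssim1$ and all $n\ge n_1$, we have $|AB_i-I_d|\le1/2$ on $[n/4,n/2]$. Hence $|\Sigma_n^{-1}|\lesssim1$ for $n\ge n_1$. For $n<n_1$, the same bound follows from $B_n=\gamma_nI_d$.

Apply Proposition \ref{propfix} to $(\bar\xi_k)$. By linearity, $S_n-T_n-\sum_iB_i(\bar\xi_i-g_i)$ is the sum $\sum_{k\le n}\delta_k$ of Lemma \ref{lemfilter} for $z_k=\sum_{i\le k}(\xi_i-\bar\xi_i)-\eta_k$. As $\|z_k\|_p\lesssim p$, we obtain \eqref{fix}. The replacement of $C_k$ by $\Gamma$ is made as in the proof of Theorem \ref{thpath}. \hfill\qed

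\section{Applications}\label{sec5}

In this section we assume that $\mathcal H(q,K)$ holds for all $q$ with the same $K$, as in Example 1.

\subsection{Deviations of the average}
Let $\overline X_n=n^{-1}\sum_{k=1}^nX_k$, so that $S_n=n(\overline X_n-\E\overline X_n)$. Denote by $\Phi$ the standard normal distribution function.

\begin{prop}\label{propdev}
Let $n\ge2$.
\begin{description}
\item[\textbf{[i]}] Let $|\cdot|_\circ$ be a norm on $\R^d$ with $|\cdot|_\circ\le|\cdot|$, and let $\sigma_n^2$ be the maximum of $v^T\Sigma_nv$ over its dual unit ball. For any $x>0$,
\[
\PP\Big(|\overline X_n-\E\overline X_n|_\circ\ge\frac{\E|T_n|_\circ}{n}+\sqrt{\frac{2\sigma_n^2x}{n}}+\frac{c(1+x)}{n}\Big)\le2e^{-x}.
\]
\item[\textbf{[ii]}] For any convex Borel set $B\subset\R^d$,
\[
|\PP(S_n\in B)-\PP(T_n\in B)|\le c\,\frac{\ln n}{\sqrt n}.
\]
\item[\textbf{[iii]}] For any $v\ne0$ and $0\le x\le n^{1/6}$,
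\[
\bigg|\frac{\PP\big(\langle v,S_n\rangle\ge x\sqrt{n\,v^T\Sigma_nv}\,\big)}{1-\Phi(x)}-1\bigg|\le c\,\frac{(1+x)(x^2+\ln n)}{\sqrt n}.
\]
\end{description}
\end{prop}

The Bernstein inequality of \cite{FAD22} involves an upper bound for the variance. In [i], the two leading terms are those of the Gaussian concentration inequality, with the exact asymptotic covariance.

As in \cite{FAD22}, the average is centred at its mean. By Lemma \ref{lemdec}, the bias satisfies $|\E\overline X_n-x^*|\le cn^{-\alpha}$. If $h$ is affine, \eqref{mean} gives $\sum_k|\E X_k-x^*|\lesssim1$, and all our results hold with centring at $x^*$.

\medskip
\noindent\emph{Proof.} By Theorem \ref{thfix} and Markov's inequality,
\begin{equation}\label{tail}
\PP(|S_n-T_n|\ge cp)\le e^{-p},\qquad p\ge2 .
\end{equation}
Point [i] follows from \eqref{tail} with $p=2+x$ and the Gaussian concentration inequality for $|T_n|_\circ$.

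For [ii], recall that the $t$-neighbourhood of the boundary of a convex set has standard Gaussian measure at most a constant times $d^{1/4}t$, by Ball's theorem \cite{Ball}. Combine this with $|\Sigma_n^{-1}|\le c$ and with \eqref{tail} for $p=2+\ln n$.

For [iii], take $p=2+x^2+\ln n$ and $t=cp/\sqrt n$. By \eqref{tail}, the probability in the numerator lies between $1-\Phi(x+t)-e^{-p}$ and $1-\Phi(x-t)+e^{-p}$. Since $(1+x)t$ is bounded in the stated range,
\[
\Big|\frac{1-\Phi(x\pm t)}{1-\Phi(x)}-1\Big|\le c(1+x)t .
\]
As $e^{-p}\le c(1-\Phi(x))/n$, the result follows. \hfill\qed

\subsection{Functions of the whole trajectory}

\begin{prop}
Let $n\ge2$.
\begin{description}
\item[\textbf{[i]}] Let $f:(\R^d)^n\to\R$ be $1$-Lipschitz for the norm $\max_k|w_k|$. For any $y\in\R$ and $x>0$,
\begin{multline*}
\PP\big(f(S_1,\dots,S_n)\ge y\big)\\
\le\PP\big(f(T_1,\dots,T_n)\ge y-c(\ln n)^{3/2}(x+\ln n)\big)+e^{-x},
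\end{multline*}
and the same holds with $S$ and $T$ exchanged. For this norm, the L\'evy--Prokhorov distance between the laws of $(S_k/\sqrt n)_{k\le n}$ and $(T_k/\sqrt n)_{k\le n}$ is at most $c(\ln n)^{5/2}/\sqrt n$.
\item[\textbf{[ii]}] Let $f$ be separately Lipschitz, that is, $|f(w)-f(w')|\le|w-w'|_1$. Under the coupling of Theorem \ref{thpath}, for any $p\ge2$,
\[
\big\|f(X_1,\dots,X_n)-f(x^*+Y_1,\dots,x^*+Y_n)\big\|_p\le c\,p\,n^{1-\alpha}(\ln n)^{3/2}.
\]
\end{description}
\end{prop}

For $\alpha>1/2$, the error in [ii] is $o(\sqrt n)$. Thus, at the scale $\sqrt n$ of the inequalities of \cite{FAD22}, every separately Lipschitz function of the chain behaves like the same function of the Gaussian recursion \eqref{Y}.

\medskip
\noindent\emph{Proof.} Point [i] follows from point [i] of Theorem \ref{thpath}, with $x=\ln n$ for the last assertion. Point [ii] follows by summing the bound $\|X_k-x^*-Y_k\|_p\le c\gamma_kp(\ln n)^{3/2}$ of \eqref{main} over $k\le n$. \hfill\qed

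\begin{thebibliography}{99}
\small
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Ball} K. Ball, The reverse isoperimetric problem for Gaussian measure, \emph{Discrete Comput. Geom.} 10 (1993).
\bibitem{BLW14} I. Berkes, W. Liu, W. B. Wu, Koml\'os--Major--Tusn\'ady approximation under dependence, \emph{Ann. Probab.} 42 (2014).
\bibitem{B20} T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, \emph{Probab. Theory Related Fields} 178 (2020).
\bibitem{BLW26} S. Bonnerjee, Z. Lou, W. B. Wu, Sharp asymptotic theory for Q-learning with LDTZ learning rate and its generalization, arXiv:2604.04218.
\bibitem{BMNS26} B. Butyrin, E. Moulines, A. Naumov, S. Samsonov, Sharp Gaussian approximation for Polyak--Ruppert averaged linear stochastic approximation, arXiv:2611.15442.
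\bibitem{CYZ26} Z.-J. Cai, J.-C. Yang, Z.-S. Zhang, Improved Berry--Esseen bounds for multivariate nonlinear statistics in convex distance, arXiv:2610.10022.
\bibitem{C08} S. Chatterjee, A new method of normal approximation, \emph{Ann. Probab.} 36 (2008).
\bibitem{C12} S. Chatterjee, A new approach to strong embeddings, \emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{CDM24} C. Cuny, J. Dedecker, F. Merlev\`ede, Strong approximations for a class of dependent random variables with semi-exponential tails, \emph{J. Theoret. Probab.} 37 (2024).
\bibitem{DF15} J. Dedecker, X. Fan, Deviation inequalities for separately Lipschitz functionals of iterated random functions, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{DMNS25} A. Durmus, E. Moulines, A. Naumov, S. Samsonov, Finite-time high-probability bounds for Polyak--Ruppert averaged iterates of linear stochastic approximation, \emph{Math. Oper. Res.} 50 (2025).
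\bibitem{FAD22} X. Fan, P. Alquier, P. Doukhan, Deviation inequalities for stochastic approximation by averaging, \emph{Stochastic Process. Appl.} 152 (2022).
\bibitem{FK23} X. Fang, Y. Koike, From $p$-Wasserstein bounds to moderate deviations, \emph{Electron. J. Probab.} 28 (2023).
\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, II, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975) and 34 (1976).
\bibitem{KS26} S. T. Kong, R. Srikant, Finite-sample Wasserstein error bounds and concentration inequalities for nonlinear stochastic approximation, arXiv:2602.02445.
\bibitem{LLRW26} J. Li, Z. Lou, S. Richter, W. B. Wu, Stochastic gradient descent: a nonlinear time series perspective, arXiv:2610.20894.
\bibitem{LLZ26} X. Li, J. Liang, Z. Zhang, Weak convergence rates for partial-sum processes of nonlinear stochastic approximation, arXiv:2609.40338.
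\bibitem{M20} W. Mou, C. J. Li, M. J. Wainwright, P. L. Bartlett, M. I. Jordan, On linear stochastic approximation: fine-grained Polyak--Ruppert and non-asymptotic concentration, \emph{Proc. COLT} (2020).
\bibitem{OV00} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).
\bibitem{PJ92} B. T. Polyak, A. B. Juditsky, Acceleration of stochastic approximation by averaging, \emph{SIAM J. Control Optim.} 30 (1992).
\bibitem{R09} E. Rio, Moment inequalities for sums of dependent random variables under projective conditions, \emph{J. Theoret. Probab.} 22 (2009).
\bibitem{S24} S. Samsonov, E. Moulines, Q.-M. Shao, Z.-S. Zhang, A. Naumov, Gaussian approximation and multiplier bootstrap for Polyak--Ruppert averaged linear stochastic approximation with applications to TD learning, \emph{Proc. NeurIPS} (2024).
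\bibitem{SZ22} Q.-M. Shao, Z.-S. Zhang, Berry--Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms, \emph{Bernoulli} 28 (2022).
\bibitem{Z98} A. Yu. Zaitsev, Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments, \emph{ESAIM Probab. Stat.} 2 (1998).
\bibitem{ZX26} Y. Zhang, Q. Xie, Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation, arXiv:2609.09480.
\end{thebibliography}

\end{document}
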